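\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{mathptmx}
\usepackage[matrix,arrow]{xy}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\colim}{colim}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fibrant replacements in algebraic Kasparov $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Garkusha's theorem that the algebraic
Kasparov $K$-theory spectrum of an algebra is a fibrant replacement of
its suspension spectrum. The required equivalence is read off from one
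strictly commutative diagram. The excision theorem, which gives
fibrancy, is read off from a second one. Both arguments rest on the
contractibility of the space of linear maps between two algebras.
\end{abstract}
\maketitle

\section{Introduction}

We fix a commutative unital ring $k$. Algebras are associative
$k$-algebras, not necessarily with unit, and $\Re$ is a small
$T$-closed admissible category of algebras (see Section~\ref{prel}).
For $A\in\Re$ we write $rA=\Hom_\Re(A,-)$.

In analogy with $\bb A^1$-homotopy theory~\cite{MV},
Garkusha~\cite{Gar,G1,G2} built a stable model category $Sp(\Re)$ of
spectra of simplicial functors on $\Re$, in which polynomial homotopy
invariance and excision are imposed. The main theorem of~\cite{G2},
Theorem~4.2 there, concerns natural maps
   $$\Sigma^\infty rA\xrightarrow{\ i\ }\cc R(A)\xrightarrow{\ j\ }\bb K(A,-),$$
where $\bb K(A,-)$ is the unstable algebraic Kasparov $K$-theory
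spectrum. It asserts that $i$ is a level equivalence and that $ji$ is a
stable equivalence. As $\bb K(A,-)$ is fibrant, it is a fibrant
replacement of $\Sigma^\infty rA$. The Morita stable, stable and
bispectrum versions in~\cite{G2} are derived from this result. We prove
the theorem in its original generality (see Theorem~\ref{main}), and we
prove the fibrancy as well (see Corollary~\ref{fibrant}).

Let $H(A,B)$ be the space of homomorphisms from $A$ to $B$. The
universal extension $JA\to TA\to A$ yields a sequence
   $$H(A,B)\longrightarrow H(TA,B)\longrightarrow H(JA,B)$$
with zero composite. Its middle term is the space of \emph{linear} maps
from $A$ to $B$, which is contracted by scalar multiplication. Our
starting point is that the structure map of $\cc R(A)$ is the
connecting map of this sequence.

The idea of using the universal extension as a cofibre sequence with
contractible middle term is Garkusha's. In~\cite{G2} the algebra $TA$
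is contracted in a polynomial variable. The resulting equivalence must
then be compared with $i$, and this takes an auxiliary pushout, a cube
diagram, a path object and a homotopy glued from two explicit
homomorphisms. We contract the space $H(TA,B)$ in the simplicial
direction. The equivalence obtained in this way is the structure map
itself, so no comparison is needed.

Fibrancy is imported in~\cite{G2} from Excision Theorem~A of~\cite{G1},
which is proved there by working with mapping path ind-algebras and
their classifying maps. Rodr\'\i guez Cirone simplified the computation
of the homotopy groups of $\bb K(A,B)$ in~\cite{RC1}. In~\cite{RC2} he
constructed a composition law on these groups and obtained their
excision sequences by the methods of Corti\~nas--Thom~\cite{CT}. As in
the work of Cuntz~\cite{Cu} and in~\cite{CT}, we prove excision by
stably inverting the map from a kernel to a homotopy fibre, and our
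inverse is a version for spaces of the classifying map used there.
However, the two identities that make it an inverse both follow from
the naturality of connecting maps (see Theorem~\ref{excision}). No
composition law, sign computation or comparison of simplicial and
polynomial homotopies is required.

No theorem of~\cite{G1} or~\cite{G2} is used. Apart from general
homotopy theory, we need only the basic properties of the functor
$Sing$ recalled in~\ref{facts}.

\section{Preliminaries}\label{prel}

The definitions in this section are those of~\cite{Gar,G2}.

\subsection{Universal extensions}
A full subcategory $\Re$ of the category of algebras is
\emph{admissible} if it is closed under ideals, quotients, fibre
products and $B\mapsto B[t]$. An \emph{extension} is a short exact
sequence $F\to B\to C$ in $\Re$ that splits over $k$. A cartesian square
\begin{equation}\label{square}
 \vcenter{\xymatrix{D\ar[r]\ar[d]&E\ar[d]\\ B\ar[r]^p&C}}
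\end{equation}
in $\Re$ is \emph{distinguished} if $p$ is a $k$-split surjection.

The category $\Re$ is \emph{$T$-closed} if its forgetful functor to
some full subcategory of $k$-modules has a left adjoint. We then have a
functor $T:\Re\to\Re$ and natural bijections
\begin{equation}\label{adj}
 \Hom_\Re(TA,B)=\Hom_k(A,B),\qquad A,B\in\Re.
\end{equation}
Tensor algebras, and symmetric algebras in the commutative case, are
the usual examples. The counit $\eta:TA\to A$ is split by the unit, so
its kernel gives an extension
   $$JA\xrightarrow{\ \iota\ }TA\xrightarrow{\ \eta\ }A.$$
Under~\eqref{adj}, composition with $\eta$ is the inclusion of
homomorphisms into linear maps.

\subsection{The model categories $U_\bullet\Re_{I,J}$ and $Sp(\Re)$}
Let $U_\bullet\Re$ be the category of functors $\cc X$ from $\Re$ to
pointed simplicial sets with $\cc X(0)=*$, with the projective model
structure. Its left Bousfield localization $U_\bullet\Re_{I,J}$ is
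defined by requiring that the maps $r(B[t])\to rB$ be weak equivalences
and that $r$ take distinguished squares to homotopy pushouts. Its weak
equivalences are the \emph{$(I,J)$-weak equivalences}. (The subscript
$J$ is unrelated to the functor $J$.) By the Yoneda lemma, $\cc X$ is
fibrant precisely when it takes values in Kan complexes, is
\emph{homotopy invariant} ($\cc X(B)\to\cc X(B[t])$ is always a weak
equivalence) and is \emph{excisive} (distinguished squares go to
homotopy pullbacks).

We denote by $Sp(\Re)$ the stable model category of $S^1$-spectra in
$U_\bullet\Re_{I,J}$~\cite{H}. A spectrum $\cc E$ is fibrant when all
$\cc E_n$ are fibrant and all $\cc E_n\to\Omega\cc E_{n+1}$ are
objectwise weak equivalences. Level $(I,J)$-weak equivalences are
stable equivalences.

\subsection{Standard facts}\label{facts}
Let $k^\Delta$ be the simplicial ring with
$k^{\Delta^n}=k[t_0,\dots,t_n]/(1-\sum t_i)$, and put
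$B^\Delta=B\otimes k^\Delta$. For $\cc X\in U_\bullet\Re$, let
$Sing(\cc X)(B)$ be the diagonal of $\cc X(B^\Delta)$. We use three
facts.

\begin{enumerate}
\item[(a)] $Sing(\cc X)$ is homotopy invariant, and
$\cc X\to Sing(\cc X)$ is an $(I,J)$-weak equivalence
\cite[3.2, 3.8]{Gar}. The reference omits base points. The pointed case
follows because a pointed function complex is a fibre of an unpointed
one.

\item[(b)] Kan's functor $Ex^\infty$ preserves finite limits, and
$X\to Ex^\infty X$ is a natural weak equivalence to a Kan complex
\cite[III.4]{GJ}.

\item[(c)] A map in $Sp(\Re)$ is a stable equivalence if it induces an
isomorphism of stable homotopy groups at each $B\in\Re$. Indeed, such
maps are the weak equivalences of the projective model structure over
Bousfield--Friedlander spectra~\cite{BF}. That structure has the same
cofibrations as $Sp(\Re)$, and its fibrant objects include those of
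$Sp(\Re)$. In both structures weak equivalences are detected by
function complexes into fibrant objects.
\end{enumerate}

We set $t=t_0\in k^{\Delta^1}$ and point $\Delta^1$ at the vertex where
$t$ vanishes. For a pointed simplicial set $X$, the cone
$X\wedge\Delta^1$ contains $X$ at the other vertex, with quotient
$X\wedge S^1$. The path space of $X$ is $PX=\Map_\bullet(\Delta^1,X)$.

\section{Unstable algebraic Kasparov $K$-theory}

For $A,B\in\Re$ consider the Kan complex
   $$H(A,B)=Ex^\infty\Hom_\Re(A,B^\Delta),$$
pointed at zero. Thus $H(A,-)=Ex^\infty Sing(rA)$. By~(a) and~(b), this
functor is homotopy invariant and the natural map $rA\to H(A,-)$ is an
$(I,J)$-weak equivalence.

By~\eqref{adj} we have
\begin{equation}\label{linear}
 H(TA,B)=Ex^\infty\Hom_k(A,B^\Delta).
\end{equation}
Since $Ex^\infty$ preserves finite products, this is a simplicial
module over $Ex^\infty k^\Delta$, and hence over $k^\Delta$. The formula
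$(\phi,u)\mapsto u^*(t)\,\phi$, where $u$ is a simplex of $\Delta^1$,
is a pointed homotopy between zero and the identity. So $H(TA,B)$ is
contractible. Restricting the homotopy along $\eta^*$ gives a map
$h:H(A,B)\wedge\Delta^1\to H(TA,B)$ that extends $\eta^*$. As
$\iota^*\eta^*=0$, there is a unique map $\sigma$ making the diagram
\begin{equation}\label{first}
\vcenter{\xymatrix{
 H(A,B)\ar[r]\ar@{=}[d]&H(A,B)\wedge\Delta^1\ar[r]\ar[d]^h
   &H(A,B)\wedge S^1\ar[d]^\sigma\\
 H(A,B)\ar[r]^{\eta^*}&H(TA,B)\ar[r]^{\iota^*}&H(JA,B)}}
\end{equation}
commute. The diagram is natural in $A$ and $B$. Let
$\tilde\sigma:H(A,B)\to\Omega H(JA,B)$ be the adjoint of $\sigma$.

\begin{defs}[\cite{G1,G2}]
The spectrum $\cc R(A)$ has terms $\cc R(A)_n=H(J^nA,-)$ and structure
maps $\sigma$. The \emph{unstable algebraic Kasparov $K$-theory
spectrum} $\bb K(A,-)$ is the associated $\Omega$-spectrum,
   $$\bb K(A,-)_n=\colim_m\Omega^mH(J^{n+m}A,-),$$
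with the colimit taken along the maps $\Omega^m\tilde\sigma$. The map
$i:\Sigma^\infty rA\to\cc R(A)$ is adjoint to $rA\to H(A,-)$, and
$j:\cc R(A)\to\bb K(A,-)$ is the canonical map from the term $m=0$.
\end{defs}

\begin{rem}
These are exactly the spectra of~\cite{G2}. The space $\Omega^mH(A,B)$
is written there as
$\Hom_{\Alg_k^{\mathrm{ind}}}(A,\bb B^\Delta(\Omega^m))$, and the
transition map as $f\mapsto\xi_\upsilon\circ J(f)$. Here $\upsilon$ is
multiplication by $t$ in a new coordinate, and $\xi_\upsilon$ is
obtained from $\upsilon$ by applying~\eqref{adj} and restricting along
$\iota$. By naturality of~\eqref{adj}, $\xi_\upsilon\circ J(f)$ is the
restriction to $JA$ of the homomorphism corresponding to the linear map
$tf$. This is $(\Omega^m\tilde\sigma)(f)$.
\end{rem}

\begin{thm}[Garkusha]\label{main}
For every $A\in\Re$, the map $i:\Sigma^\infty rA\to\cc R(A)$ is an
$(I,J)$-weak equivalence in each level. The map
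$ji:\Sigma^\infty rA\to\bb K(A,-)$ is a stable equivalence in
$Sp(\Re)$, and it is natural in $A$.
\end{thm}

\begin{proof}
Regard~\eqref{first} as a diagram of functors of $B$. Its top row is an
objectwise cofibre sequence, hence a homotopy cofibre sequence in
$U_\bullet\Re_{I,J}$. Its bottom row is $(I,J)$-weakly equivalent to
$rA\to r(TA)\to r(JA)$. This too is a homotopy cofibre sequence,
because the square defining $JA=TA\times_A0$ is distinguished. The
source and target of $h$ are objectwise contractible. So the first two
vertical maps are $(I,J)$-weak equivalences, and therefore $\sigma$ is
one.

This applies to every algebra $J^nA$. The functor $-\wedge S^1$
preserves $(I,J)$-weak equivalences, since it is left Quillen and
preserves objectwise weak equivalences. Now $i_0$ is an $(I,J)$-weak
equivalence and $i_{n+1}=\sigma\circ(i_n\wedge S^1)$, so the first
assertion follows by induction.

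At each $B$, the map $j$ is the canonical map from a spectrum of Kan
complexes to its associated $\Omega$-spectrum. It induces an
isomorphism of stable homotopy groups, both sides having $n$th group
$\colim_m\pi_{n+m}H(J^mA,B)$. By~(c), $j$ is a stable equivalence, and
hence so is $ji$. Naturality follows from that of~\eqref{first}.
\end{proof}

\section{Excision and fibrancy}

To see that $\bb K(A,-)$ is fibrant, we use the fact that a connecting
map does not depend on the contraction chosen to define it.

\begin{lem}\label{connect}
Let $X\xrightarrow{a}Y\xrightarrow{b}Z$ be maps of pointed simplicial
sets such that $ba=0$ and $Y$ is a contractible Kan complex. Then $a$
has an extension $h:X\wedge\Delta^1\to Y$, and the pointed homotopy
class of the map $X\wedge S^1\to Z$ induced by $bh$ is independent of
$h$. The resulting connecting maps $\partial:\pi_nX\to\pi_{n+1}Z$ are
natural for maps of such sequences.
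\end{lem}

\begin{proof}
Since $Y\to *$ is a trivial fibration, $h$ exists and is unique up to
homotopy relative to $X$. After composition with $b$, such a homotopy
descends to $X\wedge S^1$. Let $(u,v,w)$ be a map to a second sequence
$X'\to Y'\to Z'$, with chosen extension $h'$. Then $vh$ and
$h'\circ(u\wedge\Delta^1)$ agree on $X$, so they are homotopic relative
to $X$. This gives $w_*\partial=\partial u_*$.
\end{proof}

By~\eqref{first}, the stable homotopy groups of $\cc R(A)(B)$ are
colimits along such connecting maps. The next result is the excision
statement of~\cite[Excision Theorem~A]{G1}.

\begin{thm}[Excision]\label{excision}
Let $A\in\Re$ and let $F\to B\xrightarrow{p}C$ be an extension. Then
   $$\bb K(A,F)\to\bb K(A,B)\to\bb K(A,C)$$
is a homotopy fibre sequence of spectra.
\end{thm}

\begin{proof}
Using $j$, we may replace $\bb K(A,-)$ by $\cc R(A)$. Put
   $$G(A)=H(A,B)\times_{H(A,C)}PH(A,C).$$
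The spaces $G(J^mA)$, $m\geq0$, form the levelwise homotopy fibre of
$\cc R(A)(B)\to\cc R(A)(C)$. We must show that the maps
   $$\alpha:H(J^mA,F)\to G(J^mA),\qquad f\mapsto(f,0),$$
induce isomorphisms of stable homotopy groups.

The space $G(TA)$ is a contractible Kan complex, being the homotopy
fibre of a map between two such. The null-homotopy $h$
in~\eqref{first} is natural in the second variable, so it induces a
null-homotopy of $G(A)\to G(TA)$. Composing this with $\iota^*$ gives
the structure map $G(A)\wedge S^1\to G(JA)$. Thus the structure map
induces the connecting map of $G(A)\to G(TA)\to G(JA)$.

Between $G(A)$ and $G(TA)$ lies the space
   $$G'=H(TA,B)\times_{H(TA,C)}PH(A,C).$$
It consists of the pairs $(\phi,\gamma)$ in which $\phi$ is a linear
map to $B$ and $\gamma$ is a path of homomorphisms to $C$ from zero to
$p\phi$. By~\eqref{linear}, a $k$-linear splitting of $p$ identifies
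$H(TA,B)\to H(TA,C)$ with a product projection whose fibre is
$H(TA,F)$. Hence
   $$G'\cong H(TA,F)\times PH(A,C)$$
is a contractible Kan complex.

For $(\phi,\gamma)\in G'$, the simplex $p\phi$ lies in the image of
$\eta^*$, so $p\,\iota^*\phi=0$. The functor $H(JA,-)$ preserves
kernels by~(b). Therefore $c(\phi,\gamma)=\iota^*\phi$ defines a map
$c:G'\to H(JA,F)$, and we obtain a diagram
\begin{equation}\label{second}
\vcenter{\xymatrix@C=3.5pc{
 H(A,F)\ar[r]^{\eta^*}\ar[d]_\alpha
   &H(TA,F)\ar[r]^{\iota^*}\ar[d]^{\phi\mapsto(\phi,0)}
   &H(JA,F)\ar@{=}[d]\\
 G(A)\ar[r]^{\eta^*\times1}\ar@{=}[d]
   &G'\ar[r]^c\ar[d]^{1\times P\eta^*}
   &H(JA,F)\ar[d]^\alpha\\
 G(A)\ar[r]^{\eta^*}&G(TA)\ar[r]^{\iota^*}&G(JA).}}
\end{equation}
Because $\iota^*\eta^*=0$, each row has zero composite and the lower
right square commutes. The other three squares commute by definition.
All the middle terms are contractible Kan complexes.

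Let $\psi:\pi_nG(A)\to\pi_{n+1}H(JA,F)$ be the connecting map of the
middle row. Lemma~\ref{connect}, applied to the upper two rows and to
the lower two rows, gives
   $$\psi\alpha_*=\partial\qquad\text{and}\qquad\alpha_*\psi=\partial.$$
The right-hand sides are the transition maps in the colimits defining
the stable homotopy groups. The same identities hold with $J^mA$ in
place of $A$. The first shows that $\alpha_*$ is injective on the
colimits, and the second that it is surjective.
\end{proof}

\begin{cor}\label{fibrant}
The spectrum $\bb K(A,-)$ is fibrant in $Sp(\Re)$. Consequently $ji$ is
a fibrant replacement of $\Sigma^\infty rA$.
\end{cor}

\begin{proof}
By construction $\bb K(A,B)$ is an $\Omega$-spectrum of Kan complexes.
A stable equivalence of such spectra is a level equivalence, and their
homotopy pullbacks are formed levelwise. It is therefore enough to
check homotopy invariance and excision for the spectrum-valued functor
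$\bb K(A,-)$.

Homotopy invariance is inherited from the functors $H(J^mA,-)$. In a
distinguished square~\eqref{square}, both horizontal maps are $k$-split
surjections, and the induced map between their kernels is an
isomorphism. By Theorem~\ref{excision}, the corresponding square of
spectra induces a stable equivalence of horizontal homotopy fibres. So
it is a homotopy pullback. The last assertion now follows from
Theorem~\ref{main}.
\end{proof}

Let $SH_{S^1}(\Re)$ be the homotopy category of $Sp(\Re)$. We recover
the computation of morphisms in~\cite[Corollary~4.3]{G2}.

\begin{cor}
For $A,B\in\Re$ and $n\in\bb Z$ there is a natural isomorphism
   $$SH_{S^1}(\Re)(\Sigma^\infty rB[n],\Sigma^\infty rA)\cong\pi_n\bb K(A,B).$$
\end{cor}

\begin{proof}
The spectrum $\Sigma^\infty rB$ is cofibrant. By the Yoneda lemma,
morphisms in $SH_{S^1}(\Re)$ from $\Sigma^\infty rB[n]$ to a fibrant
spectrum $\cc E$ are the elements of $\pi_n\cc E(B)$. Take
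$\cc E=\bb K(A,-)$ and apply Corollary~\ref{fibrant}.
\end{proof}

\end{document}
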